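\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\rk}{rk}

\title{A SHORT PROOF OF THE FORMAL MULTIPLICITY LEMMA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
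Zorin's formal multiplicity lemma bounds the order of vanishing of a polynomial along a formal curve, provided that the ideals stable under a suitable transformation keep away from that curve. We give a short proof, valid in every characteristic. It uses no Chow forms, no bound for the lengths of primary components, and no appeal to Philippon's transference theorem. The stable ideal that we construct is prime, so the hypothesis is needed for prime ideals only. We also show that the original statement requires some compatibility between the transformation and the ring structure. The original proof uses such a condition tacitly, and we make it explicit.
\end{abstract}

\section{Introduction}

\subsection{General background}

Let $\kk$ be an algebraically closed field and let $f=(f_1,\dots,f_n)\in\kk[[z]]^n$. Many proofs of algebraic independence need a \emph{multiplicity estimate}, that is, an upper bound for the order of $P(z,f(z))$ in terms of the degrees of a polynomial $P\neq0$. By linear algebra, the best bound one can hope for is
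\begin{equation}\label{best}
\ord_{z=0}P(z,f(z))\le K(\deg_zP+1)(\deg_xP+1)^n .
\end{equation}

Nesterenko \cite{Ne} proved (\ref{best}) for solutions of algebraic differential systems with the $D$-property; see also \cite[Chapter~10]{NP}. Nishioka obtained it for linear Mahler systems \cite[Theorem~4.3]{Ni}. For complex vector fields with the $D$-property, Binyamini \cite{Bi} found a simpler proof, based on Samuel multiplicities and a Rolle lemma for cycles. A global analogue of Nesterenko's theorem is due to Binyamini and Salant \cite{BS}.

Zorin's formal multiplicity lemma \cite[Theorem~5.1]{Z1} treats differential and functional equations together, in any characteristic, under a hypothesis weaker than the $D$-property. His argument, extended to dependent functions in \cite{Z2}, is the only one we know in this generality. It has four main ingredients:
\begin{enumerate}
\item Philippon's transference theorem \cite{Ph};
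\item the metric B\'ezout inequality of elimination theory;
\item a bound for the total length of certain primary components, deduced from a uniform estimate for Hilbert functions;
\item an induction on the ranks and lengths of ideals generated by iterates of the transformation.
\end{enumerate}

\subsection{Presentation of results}

Here is a simplified form of the theorem. The notation is explained in Section~\ref{sec:frame}, and the full statement is Theorem~\ref{main}.

\begin{theorem}[Formal multiplicity lemma, simplified version]\label{simple}
Let $\phi$ be an admissible transformation of $\kk[X_0',X_1',X_0,\dots,X_n]$. Suppose that there is a constant $K_0$ such that
\[
\ord_f\cQ<K_0\bigl(d(\cQ)+h(\cQ)\bigr)
\]
for every $\phi$-stable bi-homogeneous prime $\cQ$ with $1\le\rk\cQ\le n$ and $\ord_f\cQ\ge C_0$. Then there is a constant $K$ such that every bi-homogeneous $P\neq0$ satisfies
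\[
\ord_{z=0}P(1,z,1,f(z))\le K\bigl(\nu_0(\deg'P+1)+\nu_1\deg P\bigr)(\deg P+1)^n .
\]
\end{theorem}

One point of the statement needs care. In \cite{Z1} the map $\phi$ is merely set-theoretic, and read literally the theorem is then false (Remark~\ref{counter}). We assume \emph{either} the property of $\phi$ that the proof in \cite{Z1} uses tacitly, which all derivations have, \emph{or} that $\phi$ is a substitution of Mahler type. Apart from this correction and the conventions noted in Remark~\ref{compare}, our hypotheses are weaker than Zorin's and the conclusion is the same. Only prime ideals occur, and his condition that $\phi$ be ``correct'' is not needed.

The proof runs as follows. If $P$ has very large order, a dimension count gives an algebraic curve $Z$ very close to $f$ (Lemma~\ref{transfer}). A polynomial of moderate degree then vanishes on $Z$ exactly when its order along $f$ is large (Lemma~\ref{gap}), and $\phi$ preserves this condition. By the pigeonhole principle, some component $W\supset Z$ of the zero set of these polynomials survives when the degree bound is multiplied by a large constant. Finally, the \emph{prime} ideal of $W$ is generated near $Z$ in moderate degree (Lemma~\ref{frob}), and so it is stable.

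Thus ingredient~1 is replaced by a half-page argument and ingredient~2 by B\'ezout's theorem on a curve. Lemma~\ref{frob}, proved by extracting $p$-th roots, removes ingredients~3 and~4. The map $\phi$ is never iterated, and the cases $\nu_1=0$ and $\nu_1\neq0$ are treated together. We quote only B\'ezout's theorem, the basic properties of Hilbert and Hilbert--Samuel polynomials, and the Lefschetz principle together with the first-order nature of ideal membership and primality.

Several ideas are borrowed. Working near an approximating curve, measuring degrees against its smallest equation, and testing with an auxiliary polynomial all come from \cite{Z1}, which builds on \cite{Ne,Ph}. Lemma~\ref{transfer} is a weak form of Philippon's theorem. Its proof measures contact by Samuel multiplicities, as in \cite{Bi}, and uses a count of sections familiar from Seshadri constants \cite[Chapter~5]{La}. The pigeonhole argument on dimensions is traditional in zero estimates. Results related to Lemma~\ref{frob} are the interpolation theorem of Chardin and Philippon \cite{CP} and, over $\mathbb{C}$, \cite[Theorem~4.1]{TYZ}. Our proof of that lemma combines the idea of Fedder's criterion \cite{Fe} with the contraction of degrees by $p$-th roots used in \cite{BMS,KS}.

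\section{Framework, definitions and first properties}\label{sec:frame}

\subsection{General framework}

Put $\A=\kk[X_0',X_1',X_0,\dots,X_n]$ and $R=\kk[z,x_1,\dots,x_n]$. A \emph{form} is a bi-homogeneous element $Q\in\A$; its degrees in $X'$ and in $X$ are $\deg'Q$ and $\deg Q$. We use the same letter for $Q(1,z,1,x)\in R$, and we write
\[
v(Q)=\ord_{z=0}Q(z,f(z))\in[0,\infty].
\]
The series $f_i$ are not assumed to be algebraically independent.

Let $W\subset\PP^1\times\PP^n$ be an irreducible variety of dimension $m\ge1$. Its ideal $\cQ\subset\A$ has rank (that is, height) $\rk\cQ=n+1-m$. We denote its two degrees by $d(W)=\deg_{(1,m-1)}W$ and $h(W)=\deg_{(0,m)}W$, so that for $L=\cO(a,b)$
\[
\deg_LW=m\,ab^{m-1}d(W)+b^mh(W),\qquad \deg_L(\PP^1\times\PP^n)=(n+1)ab^n .
\]
As in \cite{Z1}, $\ord_fW$ is the supremum of $0$ and of the numbers
\[
\min\bigl(\ord(\zeta-z),\ord(\xi_1-f_1),\dots,\ord(\xi_n-f_n)\bigr),
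\]
where $(\zeta,\xi)$ runs over the affine points of $W$ with coordinates in $\overline{\kk((z))}$. We also write $d(\cQ)$, $h(\cQ)$ and $\ord_f\cQ$.

Fix constants $\mu,\nu_0,\lambda,C_0>0$ and $\nu_1,K_\lambda\ge0$. For a form $Q$ put
\[
a_Q=\nu_0(\deg'Q+1)+\nu_1\deg Q,\qquad b_Q=\mu(\deg Q+1).
\]

\begin{definition}\label{adm}
A map $\phi:\A\to\A$ is \emph{admissible} if it sends every form $Q$ to a form with
\begin{gather}
\deg'\phi(Q)\le a_Q,\qquad\deg\phi(Q)\le b_Q,\label{degphi}\\
v(\phi(Q))\ge\lambda\,v(Q)\quad\text{whenever }v(Q)\ge K_\lambda,\label{ordphi}
\end{gather}
and if at least one of the following conditions holds.
\begin{itemize}
\item[(A)] For every bi-homogeneous prime $\cP$ of rank $n$ with $\ord_f\cP\ge C_0$, and every vector space $V$ of forms of one bi-degree,
\[
\phi(V\A_\cP\cap\A)\subset(V+\phi(V))\A_\cP .
\]
\item[(B)] The map $\phi$ is an endomorphism of the $\kk$-algebra $\A$, and $\phi(X_0')$, $\phi(X_1')$ are coprime non-constant forms in $X_0',X_1'$.
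\end{itemize}
An ideal $I$ is \emph{$\phi$-stable} if $\phi(I)\subset I$.
\end{definition}

Derivations satisfy (A), by Leibniz's rule. Condition (B) holds for the pull-backs by the dominant rational maps of \cite[\S6.2]{Z1}, written in lowest terms. We list it separately because an endomorphism may permute the components of the zero set of $V$, and then the inclusion in (A) can fail.

\begin{remark}\label{counter}
The inclusion in (A) is used in the proof of \cite[Lemma~5.5]{Z1}: it is the case $e_0=0$ of the inclusion asserted there for $\phi(\tilde J_{e_0})$. It is not among the stated hypotheses. Besides degree and order conditions, these only ask that $\phi$ be \emph{correct} at the primes $\cP$ above. This means that $\phi(I)\subset\mathrm{eq}(I)$ implies $\phi(\mathrm{eq}(I))\subset\mathrm{eq}(I)$ whenever all associated primes of $I$ lie in $\cP$, where $\mathrm{eq}(I)$ is the intersection of the primary components of least rank.

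Correctness alone is not enough. Take $\kk=\mathbb{C}$, $n=1$ and the transcendental series $f=\sum_{j\ge1}z^{j!}$. Define
\[
\phi(Q)=(X_1')^{\deg'Q}\ \text{ if }v(Q)\le\deg'Q,\qquad\phi(Q)=Q\ \text{ otherwise.}
\]
This map raises neither degree and never lowers $v$. It is correct, since an ideal whose associated primes lie in a prime of rank one equals its own $\mathrm{eq}$. A stable ideal that contains a form $Q\neq0$ contains $\phi((X_0')^NQ)$, which is a power of $X_1'$ for large $N$. All its associated primes therefore have $\ord_f\le1$, and the hypothesis of \cite[Theorem~5.1]{Z1} holds vacuously with $C_0=2$. However, $x_1-\sum_{j\le N}z^{j!}$ has bi-degree $(N!,1)$ and order $(N+1)!$, so the conclusion fails.
\end{remark}

\begin{lemma}\label{subst}
Let $\phi$ be admissible of type {\rm(B)}. Either $v(\phi(X_j))=\infty$ for $j=0,\dots,n$, or there is a constant $\Lambda$ such that $v(\phi(Q))\le\Lambda\,(v(Q)+\deg Q)$ for all forms $Q$.
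\end{lemma}

\begin{proof}
Put $A_i'=\phi(X_i')$ and $A_j=\phi(X_j)$. Applying (\ref{ordphi}) to a high power of $X_1'$ gives $v(A_1')>0$, so $v(A_0')=0$ by coprimality. Hence $\psi=A_1'(1,z)/A_0'(1,z)$ is a non-zero series with $\psi(0)=0$. Apply (\ref{ordphi}) to the homogenization of $x_i-(f_i\bmod z^N)$ and let $N\to\infty$. This gives $A_i(z,f)=A_0(z,f)\,f_i(\psi)$. By bi-homogeneity,
\begin{equation}\label{mahler}
\phi(Q)(z,f)=A_0'(1,z)^{\deg'Q}\,A_0(z,f)^{\deg Q}\,Q(\psi,f(\psi)).
\end{equation}
If $A_0(z,f)=0$ we are in the first case. Otherwise take $\Lambda=\max(\ord\psi,v(A_0))$.
\end{proof}

\subsection{Definitions and properties related to curves}

Given positive integers $a$ and $b$, we put $L=\cO(a,b)$ and
\[
|Q|=\max\Bigl(\frac{\deg_zQ}a,\frac{\deg_xQ}b\Bigr),\qquad F_t=\{Q\in R:|Q|\le t\},
\]
with $|0|=0$. Note that $|QQ'|\le|Q|+|Q'|$.

Let $Z\subset\PP^1\times\PP^n$ be an irreducible curve through the point $o=(0,f(0))$. Its \emph{branches} $\gamma$ are the points of its normalization above $o$. If $Q\in R$ does not vanish on $Z$, B\'ezout's theorem gives
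\begin{equation}\label{bezout}
\sum_\gamma\ord_\gamma Q\le|Q|\deg_LZ .
\end{equation}
We call $Z$ \emph{horizontal} if it does not lie in $\{z=0\}$. In that case we put
\[
m_\gamma=\ord_\gamma z,\qquad\tau_\gamma=\frac1{m_\gamma}\min_i\ord_\gamma(x_i-f_i(z)),\qquad\Ord Z=\sum_\gamma m_\gamma\tau_\gamma\in(0,\infty].
\]
A branch $\gamma$ accounts for $m_\gamma$ points $(z,\xi)$ of $Z$ over $\overline{\kk((z))}$, counted with multiplicity, and each of them has $\min_i\ord(\xi_i-f_i)=\tau_\gamma$. So $\Ord Z$ is the sum of the orders of contact with $f$ used in \cite[\S4]{Z1}, and $\ord_fW\ge\max_\gamma\tau_\gamma$ for every $W\supset Z$.

\begin{lemma}\label{gap}
Let $Z$ be a horizontal curve with ideal $\fp\subset R$, and suppose that $\Ord Z>C\deg_LZ$ with $C>0$. There is a real number $T$ with $0<T\le\max_\gamma\tau_\gamma$ such that
\[
v(Q)\ge T\ \text{ if }Q\in\fp,\qquad\quad v(Q)\le\frac{|Q|}{C}\,T\ \text{ if }Q\notin\fp\text{ and }|Q|<C.
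\]
\end{lemma}

\begin{proof}
Take $T=\max\tau_\gamma$ if this is finite, and $T=C\deg_LZ$ otherwise. In both cases $\sum m_\gamma\min(T,\tau_\gamma)\ge C\deg_LZ$. On the branch $\gamma$, the function $Q(z,f(z))$ has order $m_\gamma v(Q)$, and $Q(z,x)-Q(z,f(z))$ has order at least $m_\gamma\tau_\gamma$. This proves the first assertion. For $Q\notin\fp$ it gives, with (\ref{bezout}),
\[
|Q|\deg_LZ\ge\sum_\gamma m_\gamma\min(v(Q),\tau_\gamma)\ge\min\Bigl(1,\frac{v(Q)}T\Bigr)\sum_\gamma m_\gamma\min(T,\tau_\gamma).
\]
Hence $\min(1,v(Q)/T)\le|Q|/C$, and the second assertion follows.
\end{proof}

\section{Equations of small degree for a prime ideal}

The integers $a,b\ge1$ are arbitrary in this section. For an ideal $\fq\subset R$ and $t>0$, let $\fq(t)$ be the ideal generated by $\fq\cap F_t$.

\begin{lemma}\label{frob}
Let $\fq$ be a prime ideal that is minimal over $\fq(t)$, and put $u=3^{n+1}t$. Then there is $S\in F_u\setminus\fq$ with $S\fq\subset\fq(u)$.
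\end{lemma}

\begin{proof}
Suppose first that $\kk$ has characteristic $p>0$. Every $G\in R$ can be written uniquely as
\[
G=\sum_{\alpha\in\{0,\dots,p-1\}^{n+1}}G_\alpha^{\,p}\;z^{\alpha_0}x_1^{\alpha_1}\cdots x_n^{\alpha_n},\qquad G_\alpha\in R.
\]
The maps $G\mapsto G_\alpha$ are additive, $(H^pG)_\alpha=HG_\alpha$, and $|G_\alpha|\le|G|/p$. Let $I^{[p]}$ denote the ideal generated by the $p$-th powers of the elements of an ideal $I$. Then $G\in I^{[p]}$ if and only if all $G_\alpha$ lie in $I$. Applying this to $U^pG$, we see that
\begin{equation}\label{primary}
U\notin\fq,\quad G\notin\fq^{[p]}\quad\Longrightarrow\quad UG\notin\fq^{[p]}.
\end{equation}
The maximal ideal of the regular local ring $R_\fq$ has at most $n+1$ generators. By the pigeonhole principle and (\ref{primary}), it follows that $\fq^j\subset\fq^{[p]}$ for $j>(n+1)(p-1)$.

Put $t_j=(\frac p{p-1})^jt$. Take the largest $j$ for which there exists
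\[
G\in\fq^j\setminus\fq^{[p]}\quad\text{with}\quad|G|<(p-1)t_j .
\]
The pair $j=0$, $G=1$ qualifies, and $j\le(n+1)(p-1)$, so $t\le t_j\le u$. Let $I=\fq(t_j)$. If $Q\in\fq\cap F_{t_j}$, then $GQ\in\fq^{j+1}$ and $|GQ|<pt_j=(p-1)t_{j+1}$. By maximality $GQ\in\fq^{[p]}$, so every $(GQ)_\alpha$ lies in $\fq\cap F_{t_j}$. Therefore
\begin{equation}\label{fedder}
GI\subset I^{[p]}.
\end{equation}

Since $\fq$ is minimal over $I$, there are $U_0\notin\fq$ and $N$ with $U_0\fq^N\subset I$. By (\ref{primary}) we can define successively $U_{i+1}=(GU_i)_{\alpha}$, choosing $\alpha$ each time so that $U_{i+1}\notin\fq$. By (\ref{fedder}),
\[
U_iH^p\in I\quad\Longrightarrow\quad GU_iH^p\in I^{[p]}\quad\Longrightarrow\quad U_{i+1}H\in I .
\]
If $p^i\ge N$ and $H\in\fq$, then $U_0H^{p^i}\in I$, and hence $U_iH\in I$. Moreover $|U_{i+1}|\le(|G|+|U_i|)/p$, so $\limsup|U_i|\le|G|/(p-1)<u$. Thus $S=U_i$ has the required properties when $i$ is large.

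To pass to characteristic zero, fix $n,a,b,t$ and an integer $D$. Consider the assertion that the conclusion holds for all primes $\fq$ that are generated by $D$ polynomials of degree at most $D$ and satisfy $U\fq^D\subset\fq(t)$ for some $U\notin\fq$ of degree at most $D$. For polynomials of bounded degree, the conditions ``$H\in(Q_1,\dots,Q_l)$'' and ``$(Q_1,\dots,Q_l)$ is prime'' are given by first-order formulas in the coefficients, independent of the field \cite{DS}. Also, $H\in\fq(t)$ means that $H$ lies in the ideal generated by some $\dim F_t$ elements of $\fq\cap F_t$. So the assertion is a sentence in the language of rings. It holds in all algebraically closed fields of positive characteristic. By the Lefschetz principle \cite[\S2.2]{Mar}, it holds in those of characteristic zero. Every $\fq$ as in the lemma is covered by some $D$.
\end{proof}

\begin{corollary}\label{hull}
Let $\fp\subset R$ be a prime of height $n$, let $t_0$ and $c$ be positive integers, and suppose that $\fp(t_0)R_\fp$ has height at least $r\ge1$. Then there are a prime $\fq\subset\fp$ of height at least $r$, a positive integer $u$ with $cu\le(3^{n+1}c)^nt_0$, and $S\in F_u\setminus\fp$ such that
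\[
\fp\cap F_{cu}\subset\fq\qquad\text{and}\qquad S\fq\subset\fq(u).
\]
\end{corollary}

\begin{proof}
The heights of $\fp(t)R_\fp$ for $t=(3^{n+1}c)^jt_0$, $j=0,\dots,n$, form a non-decreasing sequence of $n+1$ integers between $r$ and $n$. Two consecutive ones are equal, say those at $t$ and at $cu$, where $u=3^{n+1}t$. Choose a prime $\fq$ of this height with $\fp(cu)\subset\fq\subset\fp$. It is minimal over $\fp(t)=\fq(t)$, so Lemma~\ref{frob} provides $S\in F_u\setminus\fq$. Finally $S\notin\fp$, because $\fp\cap F_u\subset\fq$.
\end{proof}

\section{Transference lemma}

\begin{lemma}\label{transfer}
Let $a,b\ge1$ be integers and let $C\ge1$. If $P\in F_1$ satisfies $v(P)>C^{n+1}(n+1)ab^n$, then $P$ vanishes on a horizontal curve $Z$ with $\Ord Z>C\deg_LZ$.
\end{lemma}

\begin{proof}
Choose an integer $N$ with $C^{n+1}(n+1)ab^n<N\le v(P)$. Put $y_i=x_i-(f_i\bmod z^N)$ and
\[
\fa=\{Q\in R:v(Q)\ge N\}=(z^N,y_1,\dots,y_n).
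\]
For an irreducible variety $Y\subset\PP^1\times\PP^n$ of dimension $m$ through $o$, the length of $\cO_{Y,o}/\fa^j$ is, for large $j$, a polynomial in $j$ with leading term $e(Y)j^m/m!$. This defines the Samuel multiplicity $e(Y)$. Put $e(Y)=0$ if $o\notin Y$. Since $R$ is free of rank $N$ over $\kk[z^N,y_1,\dots,y_n]$, we have $e(\PP^1\times\PP^n)=N$. We may therefore choose $Y$ of least dimension $m\ge1$ such that
\[
e(Y)>C^m\deg_LY .
\]

Suppose that $m\ge2$. Any $\sigma$ slightly smaller than $(\deg_LY/e(Y))^{1/m}$ satisfies
\[
\sigma^me(Y)<\deg_LY\qquad\text{and}\qquad\sigma e(Y)>C^{m-1}\deg_LY .
\]
Let $t$ be a large integer and $s=\lceil\sigma t\rceil$. The forms of bi-degree $(ta,tb)$, restricted to $Y$, make up a space of dimension asymptotic to $t^m\deg_LY/m!$. This exceeds the length of $\cO_{Y,o}/\fa^s$. So one such form $G$ is non-zero on $Y$ and lies in $\fa^s\cO_{Y,o}$. The exact sequences
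\[
\cO_{Y,o}/\fa^{j-s}\xrightarrow{\ G\ }\cO_{Y,o}/\fa^j\longrightarrow\cO_{Y,o}/(G,\fa^j)\longrightarrow0
\]
show, as $j\to\infty$, that $\fa$ has multiplicity at least $s\,e(Y)$ in $\cO_{Y,o}/(G)$. Let $\sum n_iY_i$ be the cycle cut by $G$ on $Y$. By the associativity formula \cite[Theorem~14.7]{Mat}, that multiplicity equals $\sum n_ie(Y_i)$. Hence
\[
\sum n_ie(Y_i)\ge\sigma t\,e(Y)>C^{m-1}\,t\deg_LY=C^{m-1}\sum n_i\deg_LY_i ,
\]
and some $Y_i$ contradicts the choice of $m$.

So $Z=Y$ is a curve. The normalization of $\cO_{Z,o}$ differs from it by a module of finite length, so we can compute the multiplicity there:
\[
\sum_\gamma\min_{Q\in\fa}\ord_\gamma Q=e(Z)>C\deg_LZ .
\]
By (\ref{bezout}), every $Q\in F_1$ that agrees on $Z$ with an element of $\fa$ vanishes on $Z$. This applies to $P$. If $Z$ lay in $\{z=0\}$, it would also apply to all the $x_i-f_i(0)$, and $Z$ would be a point. So $Z$ is horizontal, and $e(Z)=\sum m_\gamma\min(N,\tau_\gamma)\le\Ord Z$.
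\end{proof}

\section{Principal result}

The full theorem allows one to ignore stable ideals of rank less than a given $n_1$, at the price of a condition on $P$. We first recall the terms in which this condition is stated.

\begin{definition}\label{close}
Let $Z$ be a horizontal curve through $o$, with ideal $\cP\subset\A$, and write $d=d(Z)$, $h=h(Z)$.
\begin{enumerate}
\item We say that $Z$ is \emph{$C$-close} if $\Ord Z>C(a_Pd+b_Ph)$ for some form $P\in\cP\setminus\{0\}$.
\item Let $(\delta_0,\delta_1)$ be the bi-degree of a form $Q\in\cP\setminus\{0\}$ of least weight
\[
w(Q)=(\nu_0\deg'Q+\nu_1\deg Q)\,d+\mu h\deg Q .
\]
Ties are broken by taking the lexicographically smallest pair.
\item Let $r_\rho(Z)$ be the rank of the ideal of $\A_\cP$ generated by the forms in $\cP$ of bi-degree at most
\[
\Bigl(\rho\delta_0+\frac{\rho\,\nu_1\delta_1}{\max(\mu,\nu_0)},\ \rho\delta_1\Bigr).
\]
It is non-decreasing in $\rho$, and $r_1(Z)\ge1$.
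\end{enumerate}
\end{definition}

Zorin fixes constants $\rho_1=1,\rho_2,\dots$ depending only on $n,\mu,\nu_0,\nu_1$; their values play no role here. He lets $i_0(Z)$ be the largest $i$ such that $r_{\rho_j}(Z)\ge j$ for all $j\le i$. For large $C$, he attaches a curve $\cZ_C(P)\subset\{P=0\}$ to each form $P$ for which $v(P)/(a_Pb_P^n)$ exceeds a bound depending on $C$ \cite[Definition~4.2 and Remark~4.3]{Z1}. By one of its defining inequalities, $\cZ_C(P)$ is $\varepsilon C^{1/n}$-close for large $C$, with $\varepsilon>0$ depending only on $n$. We use nothing else about these curves, and the curves of Lemma~\ref{transfer} would serve equally well.

\begin{theorem}[Formal multiplicity lemma]\label{main}
Let $\phi$ be admissible, $n_1\in\{1,\dots,n\}$ and $C_1\ge0$. Suppose that there is a constant $K_0$ such that every $\phi$-stable bi-homogeneous prime $\cQ$ with $n_1\le\rk\cQ\le n$ and $\ord_f\cQ\ge C_0$ satisfies
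\begin{equation}\label{hyp}
\ord_f\cQ<K_0\bigl(d(\cQ)+h(\cQ)\bigr).
\end{equation}
Then there is a constant $K$ such that
\begin{equation}\label{concl}
v(P)\le K\,a_P\,b_P^{\,n}
\end{equation}
for every form $P\ne0$ that has $i_0(\cZ_C(P))\ge n_1$ whenever $C\ge C_1$ and $\cZ_C(P)$ is defined. If $n_1=1$, then {\rm(\ref{concl})} holds for all forms $P\neq0$.
\end{theorem}

\begin{remark}\label{compare}
The last sentence is Theorem~\ref{simple}. Up to the value of $K$, the bound (\ref{concl}) is that of \cite[Theorem~5.1]{Z1}. There (\ref{hyp}) is assumed for some associated prime of every equidimensional stable ideal of total length at most $(n+1)!\rho_{n+1}^{n+1}$, subject to the same lower bounds for rank and contact. A prime has length one, so that hypothesis implies ours. In this comparison we adopt the evident conventions of \cite{Z1}: $P$ is a form, $\phi$ sends forms to forms, $\mu$ and $\nu_0$ are positive, and the bound on the length is at least one. The last holds whenever $\max(\mu,\nu_0)\ge1$; without it the hypothesis would be empty.
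\end{remark}

We deduce the theorem from the following statement.

\begin{proposition}\label{prop}
Let $\phi$ be admissible, and let $\rho$ and $M$ be positive integers. If $C$ is large enough, every $C$-close curve $Z$ lies on an irreducible variety $W$ whose ideal is $\phi$-stable and of rank at least $r_\rho(Z)$, and which satisfies
\[
\ord_fW\ge M\bigl(d(W)+h(W)\bigr).
\]
\end{proposition}

\begin{proof}
Put
\[
\kappa=\nu_1/\nu_0,\qquad c=\lceil3\nu_0+\nu_1+2\mu\rceil,\qquad B=3\rho\,(3^{n+1}c)^n,\qquad C'=C\min(\nu_0,\mu).
\]
We take $C'>B/\min(1,\lambda)$. The further lower bounds imposed on $C'$ below are also independent of $Z$. We keep the notation of Definition~\ref{close}, and let $\fp\subset R$ be the ideal of $Z$.

\smallskip\noindent\emph{Step 1: the unit of degree.} Set
\[
a=\lfloor(\delta_0+\kappa\delta_1)/3\rfloor+1,\qquad b=\lfloor\delta_1/3\rfloor+1,
\]
and let $w_0$ be the least weight. Then
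\[
\nu_0ad+\mu bh\le w_0+\nu_0d+\mu h\le w(P)+\nu_0d+\mu h=a_Pd+b_Ph,
\]
so $\Ord Z>C'\deg_LZ$. Let $T$ be the number given by Lemma~\ref{gap} for the constant $C'$.

No $Q\in\fp\setminus\{0\}$ has both $\deg_zQ<a$ and $\deg_xQ<b$. Indeed, its homogenization would have weight at most $\frac23w_0$, which forces $w_0=0$. As $\delta_1\ge1$, this gives $\kappa=h=\delta_0=0$. Then $Z$ is the line $x=f(0)$ and $a=b=1$, so $Q$ would be a non-zero constant.

\smallskip\noindent\emph{Step 2: $T$ is large.} The polynomials with $\deg_zQ<a$ and $\deg_xQ<b$ form a space of dimension $a\binom{b+n-1}n\ge ab^n/n!$. By linear algebra it contains some $Q\neq0$ with $v(zQ)\ge ab^n/n!$. We have $zQ\in F_1\setminus\fp$ by Step~1, so Lemma~\ref{gap} gives
\begin{equation}\label{Tlarge}
ab^n\le n!\,T/C'.
\end{equation}
In particular we may assume that $T\ge\max(K_\lambda,C_0)$.

\smallskip\noindent\emph{Step 3: the variety $W$.} The forms that define $r_\rho(Z)$ lie in $F_{3\rho}$. So Corollary~\ref{hull} applies with $t_0=3\rho$ and $r=r_\rho(Z)$. It yields $\fq$, $S$ and $u$, with $cu\le B$. Let $W\supset Z$ be the closure of the zero set of $\fq$, and let $\cQ\subset\cP$ be its ideal in $\A$. Let $V$ be the space of forms of bi-degree $(ua,ub)$ in $\cQ$; it corresponds to $\fq\cap F_u$. Let $U$ be $X_0'X_0$ times the homogenization of $S$. Then $U\notin\cP$, and homogenizing the inclusion $S\fq\subset\fq(u)$ gives
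\begin{equation}\label{gen}
U^N\cQ\subset V\A\qquad\text{for some }N.
\end{equation}

In particular, $W$ is a component of a linear section of $\PP^1\times\PP^n$ embedded by $\cO(ua,ub)$. By B\'ezout's theorem \cite[Example~12.3.1]{Fu}, its degree in this embedding is at most that of $\PP^1\times\PP^n$. With (\ref{Tlarge}) we get
\[
d(W)+h(W)\le(n+1)u^{n+1}ab^n\le(n+1)!\,B^{n+1}\,T/C'.
\]
Since $\ord_fW\ge T$, the required inequality holds for large $C'$.

\smallskip\noindent\emph{Step 4: stability.} By Lemma~\ref{gap}, the bound $cu/C'<\min(1,\lambda)$ and the inclusion $\fp\cap F_{cu}\subset\fq$,
\begin{equation}\label{member}
Q\in F_{cu},\quad v(Q)\ge\lambda T\quad\Longrightarrow\quad Q\in\fq .
\end{equation}
We have $\kappa b\le a+\kappa\le(1+\kappa)a$. So a form $G$ of bi-degree at most $(ua,ub)$ has $a_G\le(3\nu_0+\nu_1)ua$ and $b_G\le2\mu ub$, and (\ref{degphi}) gives $\phi(G)\in F_{cu}$. If $G\in V$, then also $v(G)\ge T$, so $v(\phi(G))\ge\lambda T$. Thus
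\[
\phi(V)\subset\cQ .
\]

In case (A), we have $\cQ\subset V\A_\cP$ by (\ref{gen}). Hence $\phi(\cQ)\subset\cQ\A_\cP\cap\A=\cQ$.

In case (B), applying $\phi$ to (\ref{gen}) gives $\phi(U)^N\phi(\cQ)\subset\cQ$. Under the second alternative of Lemma~\ref{subst}, Lemma~\ref{gap} and (\ref{Tlarge}) yield
\[
v(\phi(U))\le\Lambda\bigl(v(S)+2Bb\bigr)\le\Lambda B(1+2\,n!)\,T/C'<T
\]
for large $C'$. Hence $\phi(U)\notin\cP$, and $\phi(\cQ)\subset\cQ$ because $\cQ$ is prime. Under the first alternative, all $\phi(X_j)$ lie in $\cQ$ by (\ref{member}). As $Z$ is horizontal, $\cQ\subset(X_0,\dots,X_n)$, and again $\phi(\cQ)\subset\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{prop} with $\rho\ge\rho_{n_1}$ and $M\ge\max(K_0,C_0)$, and let $C_*\ge1$ be large enough for its conclusion. The ideal of $W$ has rank at most $n$, has $\ord_f\ge C_0$, and violates (\ref{hyp}). Its rank is therefore less than $n_1$. Hence every $C_*$-close curve $Z$ has $r_\rho(Z)<n_1$.

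If $n_1=1$, this means that there is no $C_*$-close curve. Given a form $P\neq0$, apply Lemma~\ref{transfer} with $a=\lceil a_P\rceil+\deg'P$ and $b=\lceil b_P\rceil+\deg P$. It shows that $v(P)\le C_*^{n+1}(n+1)ab^n$. Since $a/a_P$ and $b/b_P$ are bounded, this is (\ref{concl}).

For general $n_1$, fix $C\ge C_1$ so large that all the curves $\cZ_C(P)$ are $C_*$-close. They then have $i_0<n_1$. So $\cZ_C(P)$ is not defined for any $P$ as in the statement, which means that $v(P)/(a_Pb_P^n)$ is bounded for these $P$.
\end{proof}

\section{Applications}

\subsection{Algebraic differential equations}

Suppose that $A_0(z,f)f_i'=A_i(z,f)$ with $A_0,\dots,A_n\in R$. Homogenize the $A_i$ to a common bi-degree $(s,t)$ and put
\[
\phi=X_0'A_0\frac{\partial}{\partial X_1'}+\sum_{i=1}^nX_0A_i\frac{\partial}{\partial X_i}.
\]
This derivation adds $(s,t)$ to bi-degrees and lowers $v$ by at most one. It is thus admissible with $\nu_0=s+1$, $\mu=t+1$, $\nu_1=0$, $\lambda=\frac12$ and $K_\lambda=2$. By Theorem~\ref{simple}, the estimate (\ref{best}) holds as soon as the non-zero stable primes satisfy (\ref{hyp}). This contains Nesterenko's theorem, since $\ord_f\cQ\le v(Q)$ for every form $Q\in\cQ$. In positive characteristic it removes the hypothesis on primary ideals from \cite[Theorem~6.3]{Z1}.

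\subsection{Functional equations of Mahler type}

Suppose that $A_0(z,f)f_i(\psi(z))=A_i(z,f)$, where $A_0(z,f)\neq0$ and $\psi$ is a non-zero rational function with $\psi(0)=0$. Write $\psi=A_1'(1,z)/A_0'(1,z)$ with coprime forms of equal degree, and homogenize the $A_i$ to a common bi-degree. The substitution $\phi:X_i'\mapsto A_i'$, $X_j\mapsto A_j$ satisfies (\ref{mahler}), so it is admissible of type (B) with $\lambda=1$. If its non-zero stable primes satisfy (\ref{hyp}), then
\[
v(P)\le K(\deg_zP+\deg_xP+1)(\deg_xP+1)^n
\]
for all $P\in R\setminus\{0\}$. In contrast with \cite[Theorem~6.12]{Z1}, nothing is assumed about varieties that are stable only under an iterate of the substitution.

\end{document}
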